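# Globally Stable Greedy Sensor Scheduling for Kalman Filtering

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by target tracking and networked control, we study Kalman filtering when only one of several measurements can be taken at each time. A standard practice is to take the measurement that minimizes the current mean squared error, or a sum of such errors over a short horizon. Existing guarantees for these rules concern a fixed finite horizon, or require a modification that enforces observability. They leave open whether the unmodified rules keep the estimation error bounded.

We answer this question. Under the classical stabilizability condition on the process noise, the greedy rule keeps the error covariance bounded whenever any schedule does. This holds for Kiefer's criteria $\Phi_q$ with $0\le q<\infty$, for approximate greedy rules, and for rules that choose several sensors in turn. For $0<q<\infty$, rolling-horizon rules are also stable for every horizon, without a terminal cost or constraint. Counterexamples show that stability can fail for $q=\infty$, for singular weights, for a purely terminal objective, and without stabilizability.

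The main technical tool is a saturation property of arbitrary schedules. Every long schedule contains a stretch whose last measurements add almost no Fisher information about the state at its start. We prove this by combining recurrence in symbolic dynamics with a variational formula for the information.

**Keywords:** sensor scheduling, Kalman filter, greedy algorithm, rolling horizon, sequential design

## 1 Introduction

When a dynamical system is observed under a resource constraint, the choice of measurements is part of the estimation problem. We describe two such settings.

**Target tracking.** A network of sensors follows a moving object, and energy limits allow only a few sensors to be active at once. A scheduler chooses them from the current error covariance of the filter (Gupta et al., 2006; Shamaiah et al., 2010).

**Networked control.** The sensors of a possibly unstable plant share one channel, and only one can transmit in each period. The closed loop can be kept stable only if the schedule keeps the estimation error bounded.

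In both settings, a state $x_t\in\mathbb R^p$ evolves linearly, and a measurement $a_t$ is chosen from a finite set $\mathcal A$. Let $\Sigma_t$ be the error covariance before the measurement and $U_a(\Sigma_t)$ the error covariance after measurement $a$. The basic greedy rule is
$$a_t\in\arg\min_{a\in\mathcal A}\operatorname{tr}U_a(\Sigma_t).\tag{1}$$

The scheduling problem goes back to Meier et al. (1967). Finite-horizon optimal schedules can be computed by tree search or integer programming (Vitus et al., 2012; Dutta et al., 2023), and infinite-horizon ones can be approximated by periodic schedules (Zhao et al., 2014). Rule (1) is popular because it is far cheaper. Greedy rules have approximation guarantees for one step or a finite horizon, based on exact or approximate submodularity (Shamaiah et al., 2010; Jawaid and Smith, 2015; Chamon et al., 2021). Such guarantees do not show that the error stays bounded as time grows. Orihuela et al. (2014) study the periodic behavior of covariance-based schedules.

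The closest work is Asghar et al. (2017). They characterize when a schedule with bounded error exists, and call an algorithm *complete* if it finds one whenever one exists. They obtain a complete algorithm by adding an observability requirement to the greedy choice. To our knowledge, completeness of the unmodified rule (1) has been neither proved nor disproved.

For a static parameter, greedy design rules are known to explore without being forced to (Wynn, 1970; Wu and Wynn, 1978). There, exploring means using a spanning set of measurements with positive frequency. The next example shows that this is not enough for a moving state.

**Example 1.** Let $x_{t+1}=2\begin{pmatrix}0&1\\1&0\end{pmatrix}x_t+w_t$, with $x_0$ and the $w_t$ independent and standard normal. Sensor $a\in\{1,2\}$ observes the $a$-th coordinate with noise. The schedule $1,2,1,2,\dots$ uses each sensor half of the time. However, no observation involves the second coordinate of $x_0$, so $\operatorname{tr}\Sigma_t\ge4^t$.

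Stability therefore depends on the order of the measurements, which a greedy rule does not plan.

Our contributions are the following. First, we prove that (1) and a broad class of related rules are complete, and that they satisfy
$$\operatorname{tr}\Sigma_t\le M(1+\rho^{2t}\operatorname{tr}\Sigma_0)\qquad\text{for some }\rho<1.$$
Second, we prove that rolling-horizon rules are complete for every horizon. Third, we show that the entropy rule is stable with no condition on the process noise. Fourth, we give examples showing that the assumptions cannot be dropped.

Section 2 states the problem and Section 3 the scheduling rules. Section 4 contains the results, and Section 5 gives applications. Section 6 explains the main tools, and Section 7 concludes. Complete proofs are in the supplement (Sections 8 and 9).

### 1.1 Notations

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\preceq$ for the positive semidefinite order. A *word* is a finite or infinite sequence of measurements, indexed from $0$. A *factor* of a word is a block of consecutive letters, and $uv$ is the concatenation of $u$ and $v$. For an infinite word $\omega$, we write $\omega^{(t)}=\omega_t\omega_{t+1}\cdots$.

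## 2 Problem Statement

Consider the model
$$x_{t+1}=Ax_t+Bw_t,\qquad y_t=C_{a_t}x_t+\nu_t,\qquad t\ge0.$$
Here $x_0\sim N(0,\Sigma_0)$ with $\Sigma_0\succeq0$, the $w_t$ and $\nu_t$ are standard normal, and all are independent. The set $\mathcal A$ is finite, and each $C_a$ may have several rows. A measurement with noise covariance $R_a\succ0$ takes this form after multiplication by $R_a^{-1/2}$.

Let $\Sigma_t=\operatorname{Cov}(x_t\mid y_0,\dots,y_{t-1})$ and $P_t=\operatorname{Cov}(x_t\mid y_0,\dots,y_t)$. Then
$$P_t=U_{a_t}(\Sigma_t),\qquad \Sigma_{t+1}=AP_tA^T+BB^T,$$
where
$$U_a(\Sigma)=\Sigma^{1/2}\big(I+\Sigma^{1/2}C_a^TC_a\Sigma^{1/2}\big)^{-1}\Sigma^{1/2}.\tag{2}$$
These matrices do not depend on the observed values, so all schedules below are deterministic. We write $\tau_t=\operatorname{tr}\Sigma_t$ and call a schedule *stable* if $\sup_t\tau_t<\infty$.

## 3 Methods

Let $\mathbb G$ be a criterion function on positive semidefinite matrices. The main examples are Kiefer's (1974) criteria $\Phi_q(P)=(\operatorname{tr}P^q)^{1/q}$ for $0<q<\infty$, and weighted traces $\operatorname{tr}(WP)$.

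Fix $\theta\in(0,1]$ and a nonempty reference set $\mathcal A_0\subset\mathcal A$. We consider three rules, with ties broken arbitrarily.

**Greedy rule.** Choose any $a_t\in\mathcal A$ with
$$\mathbb G(\Sigma_t)-\mathbb G(U_{a_t}(\Sigma_t))\ge\theta\max_{b\in\mathcal A_0}\big\{\mathbb G(\Sigma_t)-\mathbb G(U_b(\Sigma_t))\big\}.\tag{3}$$
Rule (1) is the case $\mathbb G=\Phi_1$, $\theta=1$ and $\mathcal A_0=\mathcal A$.

**Entropy rule.** Let $\mathcal I_t(a)=\log\det(I+C_a\Sigma_tC_a^T)$. Choose any $a_t\in\mathcal A$ with
$$\mathcal I_t(a_t)\ge\theta\max_{b\in\mathcal A_0}\mathcal I_t(b).\tag{4}$$
If $\Sigma_t\succ0$, then $\mathcal I_t(a)=\log\det\Sigma_t-\log\det U_a(\Sigma_t)$. This is therefore the greedy rule for Kiefer's criterion $\Phi_0=\log\det$.

**Rolling-horizon rule.** Fix $H\ge1$ and weights $\alpha_0>0$ and $\alpha_1,\dots,\alpha_{H-1}\ge0$. At time $t$, find a plan in $\mathcal A^H$ that minimizes
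$$\sum_{j=0}^{H-1}\alpha_j\,\mathbb G(P_{t+j}).\tag{5}$$
Take its first measurement, and plan again at time $t+1$.

## 4 Theoretical Results

### 4.1 Regularity Conditions

Write $\mathbb R^p=\mathcal U\oplus\mathcal S$, where $\mathcal U$ and $\mathcal S$ are the spectral subspaces of $A$ for the eigenvalues of modulus at least one and less than one, respectively. Let $\Pi$ be the projection onto $\mathcal S$ along $\mathcal U$. Fix $\rho\in(0,1)$ and $c_\rho$ such that $\|A^j\Pi\|\le c_\rho\rho^j$ for all $j\ge0$.

**Assumption 1 (Stabilizability).** There is a matrix $K$ such that $F=A+BK$ has spectral radius less than one.

**Assumption 2 (Detectability).** No complex eigenvector of $A$ with an eigenvalue of modulus at least one is annihilated by all $C_b$, $b\in\mathcal A_0$.

**Assumption 3 (Criterion).** The function $\mathbb G$ is continuous, positively homogeneous of degree one, and nondecreasing for $\preceq$. Moreover, $\mathbb G(P)<\mathbb G(\Sigma)$ whenever $0\preceq P\preceq\Sigma$, $P\ne\Sigma$, and the range of $\Sigma$ lies in $\mathcal U$.

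Assumptions 1 and 2 are the classical conditions for the Kalman filter that uses all the sensors at once. Assumption 1 holds whenever the process noise is nonsingular.

Assumption 3 holds for $\Phi_q$ with $0<q<\infty$, by Weyl's monotonicity theorem. It also holds for $\operatorname{tr}(WP)$ if $W\succeq0$ is positive definite on $\mathcal U$. The choice $W=A^TA$ covers the rule that minimizes the prediction error $\operatorname{tr}\Sigma_{t+1}$, even when $A$ is singular.

### 4.2 Main Theoretical Results

In this subsection, $M$ depends on the system and on the parameters of the rule. It does not depend on $\Sigma_0$ or on how ties are broken.

**Theorem 4.1 (Greedy rules).** Under Assumptions 1–3, there is $M<\infty$ such that every schedule satisfying (3) obeys
$$\operatorname{tr}\Sigma_t\le M\,(1+\rho^{2t}\operatorname{tr}\Sigma_0)\qquad\text{for all }t\ge0.$$

A rule that looks ahead may postpone a useful measurement each time it plans again. The next theorem shows that this cannot cause divergence.

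**Theorem 4.2 (Rolling-horizon rules).** Under Assumptions 1–3, there is $M<\infty$ such that every rolling-horizon schedule obeys $\limsup_t\operatorname{tr}\Sigma_t\le M$.

The entropy rule has a simpler analysis and needs no condition on $B$.

**Theorem 4.3 (Entropy rule).** Under Assumption 2, there is $M<\infty$ such that every schedule satisfying (4) obeys $\limsup_t\operatorname{tr}\Sigma_t\le M$.

Let $L_t=A\Sigma_tC_{a_t}^T(I+C_{a_t}\Sigma_tC_{a_t}^T)^{-1}$ be the Kalman gain, and let $A_t=A-L_tC_{a_t}$ be the matrix that propagates the estimation error.

**Corollary 4.4 (Completeness).** Let $\mathcal A_0=\mathcal A$, and let Assumptions 1 and 3 hold. The following are equivalent.

1. Some schedule is stable for some $\Sigma_0$.
2. Assumption 2 holds.
3. Each rule of Section 3 is stable for every $\Sigma_0$.

Along any stable schedule, $\|A_{t-1}\cdots A_s\|\le c\,\lambda^{t-s}$ for all $s<t$, with some $c<\infty$ and $\lambda<1$.

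### 4.3 Theoretical Results Regarding the Assumptions

**Proposition 4.5.** In each case below there is a system satisfying Assumption 2 for which the exact rule meets no ties and its own criterion diverges exponentially.

1. Rule (1), with $B=0$ and a singular $\Sigma_0$.
2. The greedy rule for $\operatorname{tr}(WP)$ with a singular $W$, even though $BB^T\succ0$.
3. The greedy rule for the largest eigenvalue $\Phi_\infty$, even though $BB^T\succ0$.
4. The rolling-horizon rule for the trace with $H=2$ and $\alpha_0=0$, even though Assumption 1 holds.

By Theorem 4.3, a stable schedule exists in all four cases. In particular, under Assumption 1, the greedy rule for $\Phi_q$ is complete exactly when $0\le q<\infty$.

## 5 Applications

### 5.1 Choosing Several Sensors per Step

Suppose that $k$ out of $n$ sensors can be used at each time. Their noises may be correlated, with a nonsingular joint covariance. The usual algorithm adds sensors one by one, each time taking the best remaining sensor (Shamaiah et al., 2010; Chamon et al., 2021).

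**Corollary 5.1.** Suppose that the system with all $n$ sensors is detectable. Then this algorithm is stable for the entropy criterion. Under Assumption 1, it is also stable for every criterion satisfying Assumption 3.

### 5.2 Control over a Shared Channel

Add an input to the model, so that $x_{t+1}=Ax_t+Du_t+Bw_t$. Choose $K_c$ such that $A+DK_c$ has spectral radius less than one, and let $u_t=K_c\hat x_t$, where $\hat x_t$ is the Kalman estimate.

**Corollary 5.2.** Under Assumptions 1–3, each rule of Section 3 gives $\sup_t\mathbb E|x_t|^2<\infty$.

## 6 Technical Challenges, New Analytical Tools and a Proof Sketch

### 6.1 Partial progress

Suppose that $\tau_t$ is very large. Detectability implies that, within $p$ steps, the greedy rule removes a fixed fraction of the error. This is not enough, because the dynamics may restore more than that fraction. Proposition 4.5(1) shows that partial progress can continue forever while the error diverges.

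**Challenge 6.1.** Show that, under Assumption 1, partial progress cannot continue forever.

For a finite word $u$, let $J_u$ be the Fisher information matrix about the initial state in the observations taken along $u$. The following result concerns arbitrary words and does not involve any rule or prior.

**Proposition 6.2 (Saturation).** Let Assumption 1 hold. For every $\varepsilon>0$ and $m\ge1$ there is $T$ with the following property. Every word of length $T$ has a factor $uv$, with $v$ of length $m$, such that
$$J_{uv}\preceq(1+\varepsilon)J_u.$$

To prove it, we pass to an infinite word in which one unobservable subspace recurs infinitely often. We then write $x^TJ_ux$ as the least cost of a control problem. At one of the many recurrences, the optimal trajectory must be close to that subspace. From there it can be continued forever at almost no cost.

Theorem 4.1 follows from this. If the error stays very large for $T$ steps, then it is almost entirely due to uncertainty about an earlier state. Proposition 6.2 gives $p$ consecutive steps in which that uncertainty barely decreases. This contradicts the progress made by the greedy rule.

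### 6.2 Preparatory measurements

For a rolling-horizon rule, a measurement with no immediate value may still make a planned measurement more informative. The planned measurement need never be taken.

**Challenge 6.3.** Find times at which the chosen measurement has almost no value under every possible plan.

Let $o$ be an extra letter with $C_o=0$, which stands for a skipped measurement.

**Proposition 6.4 (Redundancy).** Let Assumption 1 hold. For every $\varepsilon\in(0,1]$ and $m\ge1$ there is $T$ with the following property. Every word of length $T$ over $\mathcal A$ has a factor $a_0\cdots a_{n+m-1}$ such that
$$J_{u\,a_s\,v}\preceq(1+\varepsilon)J_{u\,o\,v}+\varepsilon\,\Pi^T\Pi,\qquad u=a_0\cdots a_{s-1},$$
for all $n\le s<n+m$ and all words $v$ of length at most $m$, including the empty word.

The additional idea is that unobserved unstable directions can be steered at arbitrarily small cost, given enough time.

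## 7 Conclusion and Further Discussion

Under the classical conditions for Kalman filtering, greedy and rolling-horizon scheduling are stable whenever stability is possible. Neither forced exploration nor a terminal condition is needed.

Three questions remain. First, our theorems concern stability and make no claim that the greedy error is close to optimal. Second, the constants in Theorems 4.1 and 4.2 come from compactness and are not explicit. Third, Propositions 6.2 and 6.4 use the finiteness of $\mathcal A$, and we do not know whether rule (1) is complete for a compact infinite set of sensors.

---

# Supplement

## 8 Preliminary Theoretical Results and Supporting Lemmas

### 8.1 Covariance Bounds and the Criterion

Define
$$\kappa=1+\|A\|^2+\operatorname{tr}BB^T,\qquad Q=\sum_{b\in\mathcal A_0}C_b^TC_b,\qquad O=\sum_{j=0}^{p-1}(A^j)^TQA^j.$$
For every schedule,
$$\tau_{t+1}\le\kappa\max(1,\tau_t).\tag{6}$$
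Also, $\Sigma_t\preceq\operatorname{Cov}(x_t)$, and $\Pi$ commutes with $A$. Hence there is $c_1\ge1$ such that
$$\operatorname{tr}(\Pi\Sigma_t\Pi^T)\le\beta_t:=c_1(1+\rho^{2t}\tau_0).\tag{7}$$

By the Cayley–Hamilton theorem, $\ker O\cap\mathcal U$ is invariant under $A$. Under Assumption 2 it contains no complex eigenvector, so it is zero. Therefore, for some $\gamma>0$,
$$O+\Pi^T\Pi\succeq\gamma I.\tag{8}$$

**Lemma 8.1.** Under Assumptions 2 and 3, there are $\eta_0\in(0,1]$, $g>0$ and $\Lambda_0\ge1$ with the following property. Suppose that a schedule satisfies
$$\tau_s\ge\Lambda_0\beta_s\quad\text{and}\quad\operatorname{tr}(\Sigma_s-P_s)\le\eta_0\tau_s\qquad\text{for }t\le s<t+p.$$
Then, for one of these times $s$ and some $b\in\mathcal A_0$,
$$\mathbb G(\Sigma_s)-\mathbb G(U_b(\Sigma_s))\ge g\,\tau_s.$$

*Proof.* **Step 1: some sensor sees a fixed fraction of the error.** Let $\Delta_s=\Sigma_s-P_s$. For $0\le j<p$,
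$$\Sigma_{t+j}\succeq A^j\Sigma_t(A^j)^T-\sum_{i<j}A^{j-i}\Delta_{t+i}(A^{j-i})^T.$$
By (6), the last sum has trace at most $p\kappa^p\eta_0\tau_t$. Using (7) and (8), we obtain
$$\sum_{j<p}\operatorname{tr}(Q\Sigma_{t+j})\ge\gamma\tau_t-\beta_t-p^2\kappa^p\|Q\|\eta_0\tau_t.$$
The right side is at least $\gamma\tau_t/2$ if $\Lambda_0\ge4/\gamma$ and $\eta_0$ is small enough. Thus, for some $s=t+j$ and $b\in\mathcal A_0$,
$$\operatorname{tr}(C_b\Sigma_sC_b^T)\ge\delta\tau_s,\qquad\delta=\frac{\gamma}{2p|\mathcal A_0|\kappa^p}.\tag{9}$$

**Step 2: that sensor reduces the criterion.** Suppose that no choice of $g$ and $\Lambda_0$ works. Then there are a fixed $b$ and matrices $X_n\succeq0$, with traces $\ell_n\to\infty$, such that
$$\frac{\operatorname{tr}(\Pi X_n\Pi^T)}{\ell_n}\to0,\qquad\frac{\operatorname{tr}(C_bX_nC_b^T)}{\ell_n}\ge\delta,\qquad\frac{\mathbb G(X_n)-\mathbb G(U_b(X_n))}{\ell_n}\to0.$$
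Along a subsequence, $X_n/\ell_n\to X$ and $U_b(X_n)/\ell_n\to Y$. Then $0\preceq Y\preceq X$, the range of $X$ lies in $\mathcal U$, and $\mathbb G(Y)=\mathbb G(X)$.

By (2), $C_bU_b(X_n)C_b^T\preceq I$, so $C_bYC_b^T=0$. On the other hand, $\operatorname{tr}(C_bXC_b^T)\ge\delta$. Hence $Y\ne X$, which contradicts Assumption 3. ∎

**Lemma 8.2.** Under Assumption 3, for all $R,g'>0$ there is $\eta>0$ with the following property. If $\ell>0$, $0\preceq Y\preceq X$, $\operatorname{tr}X\le R\ell$ and $\operatorname{tr}(X-Y)\le\eta\ell$, then $\mathbb G(X)-\mathbb G(Y)\le g'\ell$.

*Proof.* By homogeneity we may take $\ell=1$. The function $\mathbb G$ is uniformly continuous on $\{X\succeq0:\operatorname{tr}X\le R\}$. ∎

### 8.2 Information about an Earlier State

A *trajectory from $x$* is a deterministic sequence with $x_0=x$ and $x_{t+1}=Ax_t+Bw_t$, where the controls $w_t$ are arbitrary. Its *cost* along a word $u$ of length $n$ is
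$$\sum_{t<n}\big(|C_{u_t}x_t|^2+|w_t|^2\big).$$
For a finite or infinite word $u$, let
$$N(u)=\{x:\ C_{u_t}A^tx=0\text{ for every position }t\text{ of }u\}.$$

**Lemma 8.3.** Let $u$ and $u'$ be finite words over $\mathcal A\cup\{o\}$.

1. The least cost along $u$ of a trajectory from $x$ is $x^TJ_ux$. Moreover, $\ker J_u=N(u)$.
2. Suppose that $u$ is applied from time $r$ on. Let $\Gamma_u$ be the covariance of $x_r$ given all observations up to the end of $u$, and define $\Gamma_{u'}$ likewise. If $J_{u'}\preceq(1+\varepsilon)J_u+\varepsilon'\Pi^T\Pi$ with $\varepsilon,\varepsilon'\ge0$, then
$$\Gamma_u\preceq(1+\varepsilon+\varepsilon'\beta_r)\,\Gamma_{u'}.$$

*Proof.* The stacked observations have the form $Zx+Vw+\nu$, where $\ker Z=N(u)$. Thus $J_u=Z^T(I+VV^T)^{-1}Z$. Completing the square gives
$$x^TJ_ux=\min_w\{|Zx+Vw|^2+|w|^2\},$$
which proves part 1.

For part 2, Gaussian conditioning gives
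$$\Gamma_u=\Sigma_r^{1/2}(I+\Sigma_r^{1/2}J_u\Sigma_r^{1/2})^{-1}\Sigma_r^{1/2}.$$
By (7), $\Sigma_r^{1/2}\Pi^T\Pi\Sigma_r^{1/2}\preceq\beta_rI$. Hence
$$I+\Sigma_r^{1/2}J_{u'}\Sigma_r^{1/2}\preceq(1+\varepsilon+\varepsilon'\beta_r)(I+\Sigma_r^{1/2}J_u\Sigma_r^{1/2}),$$
and the claim follows by inversion. ∎

**Lemma 8.4.** Let $\mathcal G\subset\mathcal G'$ be generated by finite sets of observations from the model, and let $0\le t-r\le n$. Suppose that
$$\operatorname{Cov}(x_r\mid\mathcal G)\preceq(1+\varepsilon)\operatorname{Cov}(x_r\mid\mathcal G'),\qquad0\le\varepsilon\le1.$$
Then $X=\operatorname{Cov}(x_t\mid\mathcal G)$ and $Y=\operatorname{Cov}(x_t\mid\mathcal G')$ satisfy
$$\operatorname{tr}(X-Y)\le2\varepsilon\operatorname{tr}X+8e_n,\qquad e_n=\sum_{j<n}\operatorname{tr}\big(A^jBB^T(A^j)^T\big).$$

*Proof.* Write $x_t=\xi+\zeta$ with $\xi=A^{t-r}x_r$, so that $\mathbb E|\zeta|^2\le e_n$. Let $E$ and $E'$ be the conditional expectations given $\mathcal G$ and $\mathcal G'$. Both $E'-E$ and $I-E$ are orthogonal projections in $L^2$.

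The hypothesis gives $\|(E'-E)\xi\|_{L^2}^2\le\varepsilon\|(I-E)\xi\|_{L^2}^2$. Therefore
$$\sqrt{\operatorname{tr}(X-Y)}=\|(E'-E)x_t\|_{L^2}\le\sqrt\varepsilon\big(\sqrt{\operatorname{tr}X}+\sqrt{e_n}\big)+\sqrt{e_n}.$$
Squaring gives the claim. ∎

### 8.3 Recurrent Words

The next lemma uses Birkhoff's minimal-set argument (see Furstenberg, 1981).

**Lemma 8.5.** Let $\mathcal W$ be a set of finite words over $\mathcal A$, and suppose that there are arbitrarily long words with no factor in $\mathcal W$. Then there are an infinite word $\omega$ with no factor in $\mathcal W$ and a nonempty prefix $z$ of $\omega$ such that:

1. every prefix of $\omega$ occurs in $\omega$ infinitely often;
2. $N(\omega^{(t)})=N(z)$ whenever $z$ occurs in $\omega$ at position $t$.

*Proof.* The infinite words with no factor in $\mathcal W$ form a closed, shift-invariant subset of the compact space $\mathcal A^{\mathbb N}$. This set is nonempty by compactness. By Zorn's lemma it contains a minimal nonempty closed shift-invariant set $\mathcal M$.

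Choose $\omega\in\mathcal M$ with $\dim N(\omega)$ as small as possible. The limit points of the sequence $(\omega^{(t)})$ form a nonempty closed invariant subset of $\mathcal M$. By minimality they include $\omega$, which proves part 1.

The subspaces $N(\omega_0\cdots\omega_j)$ decrease to $N(\omega)$, so $N(z)=N(\omega)$ for some prefix $z$. If $z$ occurs at position $t$, then $N(\omega^{(t)})\subset N(z)$. Since $\omega^{(t)}\in\mathcal M$, the choice of $\omega$ forces equality. ∎

For such $\omega$ and $z$, write $N=N(z)$, and let $\mathcal T$ be the set of positions at which $z$ occurs. By Lemma 8.3(1), there is $c_z$ such that
$$\operatorname{dist}(x,N)^2\le c_z\,x^TJ_zx\qquad\text{for all }x.\tag{10}$$

For $t<t'$ in $\mathcal T$, Lemma 8.5(2) gives $A^{t'-t}N\subset N$. The projection $\Pi$ is a spectral projection of $A^{t'-t}$, and hence a polynomial in that matrix. It follows that $\Pi N\subset N$, and so
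$$(I-\Pi)N=N_u:=N\cap\mathcal U.$$
Since $A$ is injective on $\mathcal U$, the matrix $A^{t'-t}$ maps $N_u$ onto itself.

Under Assumption 1, put
$$f=\sum_{j\ge0}\|F^j\|,\qquad c_0^2=\|K\|^2+\max_a\|C_a\|^2.$$
A sequence $(h_t)$ with controls $Kh_t$ has cost at most $c_0^2\sum_t|h_t|^2$ along any word.

The next lemma adapts the idea of control with vanishing energy (Priola and Zabczyk, 2003) to switched outputs.

**Lemma 8.6.** Let Assumption 1 hold, let $\pi$ be a prefix of $\omega$ at least as long as $z$, and let $\varepsilon>0$. Then $\pi$ occurs at a position $r$ with the following property. For every $d\in N_u$ there is a trajectory $i_t+h_t$ from $0$, with controls $Kh_t$, such that
$$C_{\omega_t}i_t=0\ \ (t\ge0),\qquad i_t=A^{t-r}d\ \ (t\ge r),\qquad\sum_{t\ge0}|h_t|^2\le\varepsilon^2|d|^2.$$

*Proof.* We may assume $N_u\ne\{0\}$.

**Step 1: nested occurrences.** Let $r_1>0$ be a position of $\pi$. Given $r_j$, the prefix of $\omega$ that ends with the occurrence of $\pi$ at $r_j$ occurs again at some position $q>0$. Put $r_{j+1}=q+r_j$. By induction, $\pi$ occurs at $r_j$, and $r_j-r_l\in\mathcal T$ for $1\le l\le j$.

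**Step 2: a growing Gramian.** Let $T_l$ be the restriction of $A^{r_l}$ to $N_u$, and let $G_j=\sum_{l\le j}T_lT_l^*$. We claim that $\lambda_{\min}(G_j)\to\infty$.

First, suppose that a linear map $S$ has no eigenvalue of modulus less than one. Then $\inf_k|S^ky|>0$ for every $y\ne0$. Indeed, let $\mu$ be a root of the minimal polynomial of $y$ under $S$. The linear map $\varphi(S)y\mapsto\varphi(\mu)$, for polynomials $\varphi$, is well defined, and it sends $S^ky$ to $\mu^k$.

Infinitely many $r_l$ lie in one residue class modulo $r_1$. For these indices, $T_l=T_{l_0}T_1^{k_l}$, where $l_0$ is the first of them. Applying the previous paragraph to $S=T_1^*$ and the vector $T_{l_0}^*y$ gives $\sum_l|T_l^*y|^2=\infty$ for every nonzero $y\in N_u$.

The continuous functions $y\mapsto\langle G_jy,y\rangle$ thus increase pointwise to infinity on the unit sphere of $N_u$. By compactness they do so uniformly, which proves the claim.

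**Step 3: the trajectory.** Choose $j$ with $\lambda_{\min}(G_j)\ge f^2/\varepsilon^2$. Put $r=r_j$, $t_l=r-r_l$ and $d_l=T_l^*G_j^{-1}d$. Then
$$\sum_lT_ld_l=d,\qquad\sum_l|d_l|^2=\langle G_j^{-1}d,d\rangle\le\varepsilon^2|d|^2/f^2.$$
Define
$$i_t=\sum_{l:\,t_l\le t}A^{t-t_l}d_l,\qquad h_t=-\sum_{l:\,t_l\le t}F^{t-t_l}d_l.$$
Then $i_0+h_0=0$, and $i_{t+1}+h_{t+1}=A(i_t+h_t)+BKh_t$.

Since $t_l\in\mathcal T$ and $d_l\in N$, we have $C_{\omega_t}i_t=0$. For $t\ge r$ we have $i_t=A^{t-r}d$. Finally, the $t_l$ are distinct, so Young's inequality gives $\sum_t|h_t|^2\le f^2\sum_l|d_l|^2$. ∎

## 9 Proof of Theoretical Results

### 9.1 Proof of Proposition 6.2

Let $\mathcal W$ be the set of words $uv$ with the stated property. If the proposition fails, Lemma 8.5 gives $\omega$ and $z$. We obtain a contradiction by finding a prefix of $\omega$ in $\mathcal W$. The pigeonhole step below is familiar from model predictive control (Grimm et al., 2005).

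Take an integer $k\ge\max(1,c_0^2f^2c_z/\varepsilon)$. Let $u$ be a prefix of $\omega$ that contains $k$ disjoint occurrences of $z$, and let $v$ consist of the next $m$ letters.

Fix $x$, and take a trajectory from $x$ of least cost along $u$. One of the $k$ occurrences, say at position $\sigma$, contributes at most $x^TJ_ux/k$ to the cost. By Lemma 8.3(1) and (10),
$$x_\sigma=y+h,\qquad y\in N,\qquad|h|^2\le\frac{c_z}{k}\,x^TJ_ux.$$

Keep the controls before time $\sigma$, and use the controls $KF^{t-\sigma}h$ for $t\ge\sigma$. The state at time $t\ge\sigma$ becomes
$$A^{t-\sigma}y+F^{t-\sigma}h.$$
The first term is annihilated by $C_{\omega_t}$, because $y\in N=N(\omega^{(\sigma)})$. The cost along $uv$ is therefore at most
$$x^TJ_ux+c_0^2f^2|h|^2\le(1+\varepsilon)\,x^TJ_ux.$$
Since $x$ was arbitrary, $uv\in\mathcal W$. ∎

### 9.2 Proof of Theorem 4.1

Take $\eta_0$, $g$ and $\Lambda_0$ from Lemma 8.1. Take $\eta\le\eta_0$ from Lemma 8.2 with $R=1$ and $g'=\theta g/2$. Take $T$ from Proposition 6.2 with $\varepsilon=\eta/4$ and $m=p$. Put $\Lambda=\max(\Lambda_0,16e_T/\eta)$.

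We claim that any $T$ consecutive times include a time $s$ with $\tau_s<\Lambda\beta_s$. Suppose not. The measurements at those times contain a factor $uv$ as in Proposition 6.2. Let it start at time $r$. Lemma 8.3(2) gives $\Gamma_u\preceq(1+\varepsilon)\Gamma_{uv}$.

Let $s$ be any of the $p$ times covered by $v$. The conditional covariances of $x_r$ before and after observing $y_s$ both lie between $\Gamma_{uv}$ and $\Gamma_u$. Lemma 8.4 therefore gives
$$\operatorname{tr}(\Sigma_s-P_s)\le2\varepsilon\tau_s+8e_T\le\eta\tau_s.$$

By Lemma 8.2, $\mathbb G(\Sigma_s)-\mathbb G(P_s)\le\theta g\tau_s/2$ at all $p$ times. By Lemma 8.1 and (3), the same difference is at least $\theta g\tau_s$ at one of them. This contradiction proves the claim.

For $t\ge T$, apply the claim to the times $t-T,\dots,t-1$. Since $\beta_s$ is nonincreasing in $s$, (6) gives $\tau_t\le\kappa^T\Lambda\beta_{t-T}$. For $t<T$, (6) gives $\tau_t\le\kappa^T(1+\tau_0)$. Both bounds imply the theorem with $M=c_1\Lambda\kappa^T\rho^{-2T}$. ∎

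### 9.3 Proof of Proposition 6.4

Let $\mathcal W$ be the set of words with the stated property. If the proposition fails, Lemma 8.5 gives $\omega$ and $z$. We again find a prefix of $\omega$ in $\mathcal W$.

We use positive integers $k$ and $\ell$ and a number $\varepsilon_2>0$, all fixed at the end of the proof. Take a prefix of $\omega$, of length $n_1$, that contains $k$ disjoint occurrences of $z$ followed by at least $\ell$ further letters. Let $\pi$ be the prefix of length $n_1+m$. Let $r$ be given by Lemma 8.6 for $\pi$ and $\varepsilon_2$, and put $n=r+n_1$. We show that $\omega_0\cdots\omega_{n+m-1}\in\mathcal W$.

Below, $c$ denotes constants that depend only on the system and on $z$. Constants denoted by $c_\pi$ may also depend on $\pi$ and $m$, but not on $r$ or $\varepsilon_2$.

Fix $s\in[n,n+m)$, a word $v=v_1\cdots v_{m'}$ with $m'\le m$, and $x\in\mathbb R^p$. Let $u=\omega_0\cdots\omega_{s-1}$. Take a trajectory $(x_t)$ from $x$ of least cost along $u\,o\,v$. Write its cost as $E^2=x^TJ_{uov}x$, and put $D=E+|\Pi x|$.

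**Step 1: a time at which the trajectory is close to $N$.** The copy of $\pi$ at position $r$ contains $k$ disjoint occurrences of $z$. One of them, at a position $\sigma$, contributes at most $E^2/k$ to the cost. By (10),
$$x_\sigma=y+h,\qquad y\in N,\qquad|h|\le\sqrt{c_z/k}\,E.$$
We also have
$$\Pi x_\sigma=A^\sigma\Pi x+\sum_{t<\sigma}A^{\sigma-1-t}\Pi Bw_t,\qquad\sum_t|w_t|^2\le E^2.$$
By the Cauchy–Schwarz inequality, $|\Pi x_\sigma|\le cD$. Hence $|\Pi y|\le cD$.

**Step 2: the part of $y$ that $v$ can see.** Define the linear map
$$\mathcal L\xi=\big(C_{v_j}A^{s+j-\sigma}\xi\big)_{1\le j\le m'}.$$
Since $\ell\le s-\sigma\le n_1+m$, only finitely many maps $\mathcal L$ arise for a given $\pi$, and
$$|\mathcal L\Pi y|\le c\rho^\ell D.\tag{11}$$

The outputs of $(x_t)$ along $v$ have norm at most $E$, and so do its controls. Hence $|\mathcal Lx_\sigma|\le c_\pi E$, and therefore $|\mathcal L(I-\Pi)y|\le c_\pi D$.

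Recall that $(I-\Pi)y\in N_u$. Let $y'$ be the vector of least norm in $N_u$ with $\mathcal Ly'=\mathcal L(I-\Pi)y$. Because only finitely many maps $\mathcal L$ arise, $|y'|\le c_\pi D$. Since $r,\sigma\in\mathcal T$ and $0\le\sigma-r\le n_1$, there is $d\in N_u$ with
$$A^{\sigma-r}d=y',\qquad|d|\le c_\pi D.$$

**Step 3: a competing trajectory.** As in Section 9.1, follow $(x_t)$ until time $\sigma$, and continue with $A^{t-\sigma}y+F^{t-\sigma}h$. From this, subtract the trajectory $i_t+h_t$ that Lemma 8.6 gives for $d$. The result is a trajectory from $x$.

The word $u\,\omega_s\,v$ agrees with $\omega$ up to time $s$. Along this word, the vector of all outputs and controls of the new trajectory is a sum of four parts:

- the original outputs and controls before time $\sigma$, of norm at most $E$;
- the part due to $F^{t-\sigma}h$, of norm at most $c_0f|h|$;
- the part due to $h_t$, of norm at most $c_0\varepsilon_2|d|$;
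- the outputs $\mathcal L(y-y')=\mathcal L\Pi y$ after time $s$.

By Lemma 8.3(1) and (11),
$$\big(x^TJ_{u\omega_sv}x\big)^{1/2}\le E+\big(ck^{-1/2}+c\rho^\ell+c_\pi\varepsilon_2\big)D.$$

Choose $k$ and $\ell$ so that the first two terms in the bracket are each at most $\varepsilon/15$. This fixes $\pi$. Then choose $\varepsilon_2$ so that the third term is at most $\varepsilon/15$. With $\varepsilon_1=\varepsilon/5$, we obtain
$$x^TJ_{u\omega_sv}x\le(E+\varepsilon_1D)^2\le(1+\varepsilon_1)E^2+2\varepsilon_1D^2\le(1+\varepsilon)E^2+\varepsilon|\Pi x|^2.$$
This is the required inequality. ∎

### 9.4 Proof of Theorem 4.2

Take $\eta_0$, $g$ and $\Lambda_0$ from Lemma 8.1. Take $\eta\le\eta_0$ from Lemma 8.2 with
$$R=\kappa^H,\qquad g'=\frac{\alpha_0g}{2\sum_j\alpha_j}.$$
Take $T$ from Proposition 6.4 with $m=\max(p,H)$ and $\varepsilon=\eta/\{4R(1+2c_1)\}$. Put $\Lambda=\max(\Lambda_0,16e_{T+H}/\eta)$.

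Let $t_0$ be such that $\beta_t\le2c_1$ for $t\ge t_0$. We claim that any $T$ consecutive times after $t_0$ include a time $s$ with $\tau_s<2c_1\Lambda$. By (6), this gives the theorem with $M=2c_1\Lambda\kappa^T$.

Suppose that the claim fails. Take the factor from Proposition 6.4 among those times, and let $s$ be one of its last $m$ times. Let $(a_s,v_1,\dots,v_{H-1})$ be the plan chosen at time $s$. Let $Y_j$ be the covariance $P_{s+j}$ under this plan, and let $X_j$ be the same covariance when $a_s$ is replaced by $o$. Then $Y_j\preceq X_j$ and $\operatorname{tr}X_j\le R\tau_s$.

Apply Proposition 6.4 with $v=v_1\cdots v_j$, followed by Lemmas 8.3(2) and 8.4. This gives
$$\operatorname{tr}(X_j-Y_j)\le2\varepsilon(1+2c_1)R\tau_s+8e_{T+H}\le\eta\tau_s,\qquad0\le j<H.\tag{12}$$

For $j=0$, this says that $\operatorname{tr}(\Sigma_s-P_s)\le\eta\tau_s$, and it holds at $m\ge p$ consecutive times. By Lemma 8.1, at one such time $s$ some $b\in\mathcal A_0$ satisfies
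$$\mathbb G(U_b(\Sigma_s))\le\mathbb G(\Sigma_s)-g\tau_s.$$

Fix this $s$, and put $\mathcal V=\sum_j\alpha_j\mathbb G(X_j)$. Adding a measurement can only decrease later covariances. Hence the plan $(b,v_1,\dots,v_{H-1})$ has value at most $\mathcal V-\alpha_0g\tau_s$.

By (12) and Lemma 8.2, the chosen plan has value at least $\mathcal V-\alpha_0g\tau_s/2$. This contradicts its optimality. ∎

### 9.5 Proof of Theorem 4.3

We use a volume potential, as in data-rate theorems for control (Nair and Evans, 2004). Let $V_t=\log\det(I+\Sigma_t)$ and $\bar c=1+\max_a\|C_a\|^2$. By (2),
$$\det(I+P_t)=\frac{\det\big(I+\Sigma_t^{1/2}(I+C_{a_t}^TC_{a_t})\Sigma_t^{1/2}\big)}{e^{\mathcal I_t(a_t)}}\le\bar c^{\,p}e^{V_t-\mathcal I_t(a_t)}.$$
Also, $I+\Sigma_{t+1}\preceq\kappa I+AP_tA^T$. Each ordered eigenvalue of $AP_tA^T$ is at most $\kappa$ times the corresponding eigenvalue of $P_t$. Hence
$$V_{t+1}\le V_t-\mathcal I_t(a_t)+c_2,\qquad c_2=p\log(\kappa\bar c).\tag{13}$$

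Let $Z_t=\sum_{j<p}\mathcal I_{t+j}(a_{t+j})$. Formula (2) gives $P_s\succeq e^{-\mathcal I_s(a_s)}\Sigma_s$, so
$$\Sigma_{t+j}\succeq e^{-Z_t}A^j\Sigma_t(A^j)^T\qquad(0\le j<p).$$
For $b\in\mathcal A_0$, rule (4) gives
$$\operatorname{tr}(C_b\Sigma_{t+j}C_b^T)\le e^{\mathcal I_{t+j}(b)}\le e^{Z_t/\theta}.$$
Combining these bounds with (7) and (8), we obtain
$$\gamma\tau_t\le\beta_t+p|\mathcal A_0|e^{2Z_t/\theta}.$$

For large $t$ we have $\beta_t\le2c_1$, and $V_t\le p\log(1+\tau_t)$ always holds. So there is $V^*$, independent of $\Sigma_0$, such that $V_t\ge V^*$ implies $Z_t\ge pc_2+1$ for large $t$. In that case (13) gives $V_{t+p}\le V_t-1$. In all cases, $V_{t+p}\le V_t+pc_2$.

Therefore $\limsup_tV_t\le V^*+pc_2$. Since $\tau_t\le e^{V_t}$, the theorem follows. ∎

### 9.6 Proof of Corollary 4.4

Theorems 4.1–4.3 show that statement 2 implies statement 3, and statement 3 clearly implies statement 1.

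The last assertion follows from the argument of Anderson and Moore (1981), which we include. Fix a stable schedule, a time $t$ and a vector $\xi_t$. Define $\xi_j=A_j^T\xi_{j+1}$ for $j<t$. The identity
$$\Sigma_{j+1}=A_j\Sigma_jA_j^T+L_jL_j^T+BB^T$$
gives
$$\sum_{j<t}\big(|L_j^T\xi_{j+1}|^2+|B^T\xi_{j+1}|^2\big)\le\xi_t^T\Sigma_t\xi_t.$$
Moreover,
$$\xi_j=F^T\xi_{j+1}-K^TB^T\xi_{j+1}-C_{a_j}^TL_j^T\xi_{j+1}.$$

Let $S_j=\sum_{i\le j}|\xi_i|^2$. By Young's inequality, $S_t\le M'|\xi_t|^2$, with $M'>1$ independent of $t$ and $\xi_t$. The same bound holds at every $j\le t$, so $S_{j-1}\le(1-1/M')S_j$. Thus
$$|\xi_s|^2\le M'(1-1/M')^{t-s}|\xi_t|^2,$$
which is the stated decay.

Finally, suppose that $Ay=\mu y$ with $y\ne0$, and that $C_ay=0$ for all $a$. Then $A_ty=\mu y$ for all $t$, so the decay forces $|\mu|<1$. Hence statement 1 implies statement 2. ∎

### 9.7 Proof of Proposition 4.5

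**Part 1.** Let $A=\operatorname{diag}(2,6,3)$, $B=0$, $C_1=(1,0,0)$ and $C_2=(0,1,2)$. For $b>0$, put
$$\Sigma(b)=\xi\xi^T+\operatorname{diag}(0,0,b^2/4),\qquad\xi=(\sqrt3,b,0)^T.$$
At $\Sigma(b)$, sensor 1 reduces the trace by $\frac34(3+b^2)$. Sensor 2 reduces it by
$$\frac{b^2(3+b^2)+b^4/4}{1+2b^2}<\frac{3+b^2}{2}+\frac{b^2}{8}<\frac34(3+b^2).$$
So sensor 1 is chosen, and the next covariance is $\Sigma(3b)$. Starting from $\Sigma(1)$, we get $\Sigma_t=\Sigma(3^t)$.

**Part 2.** Let the three coordinates evolve by
$$x_1'=2x_1+w_1+w_3,\qquad x_2'=4x_2+w_2,\qquad x_3'=w_3.$$
Let $C_1=(1,1,0)$, $C_2=(0,0,1)$ and $\mathbb G(P)=P_{11}$. Consider
$$\Sigma=\begin{pmatrix}\alpha&0&1\\0&\beta&0\\1&0&1\end{pmatrix},\qquad\alpha\ge2,\quad\beta\ge2\alpha^2.$$
Sensor 2 reduces $\mathbb G$ by $1/2$. Sensor 1 reduces it by $\alpha^2/(1+\alpha+\beta)<1/2$. After sensor 2, the next covariance has the same form, with parameters $4\alpha$ and $16\beta+1$. Sensor 2 is therefore chosen forever, and $\alpha$ grows like $4^t$.

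**Part 3.** Take two independent copies of the subsystem $(x_1,x_3)$ of Part 2, each with covariance $\begin{pmatrix}\alpha&1\\1&1\end{pmatrix}$. Sensors 1 and 2 observe $x_1$ in the first and second copy, respectively. Sensor 3 observes $x_3$ in both copies.

Sensors 1 and 2 each leave one copy unchanged, so they do not reduce the largest eigenvalue. Sensor 3 subtracts $1/2$ from every entry of both blocks. The entries remain positive, so the largest eigenvalue strictly decreases. Sensor 3 is chosen forever, and $\alpha$ is multiplied by $4$ at each step.

**Part 4.** Let
$$x_1'=2x_1+w_1,\qquad x_2'=x_3,\qquad x_3'=2w_2.$$
Sensor 1 observes $x_1$, and sensor 2 observes $x_3$. Take $\Sigma_t=\operatorname{diag}(\alpha,4/5,4)$ with $\alpha\ge1$. The four plans give the following values of $\operatorname{tr}P_{t+1}$.

| Plan | $(2,1)$ | $(2,2)$ | $(1,2)$ | $(1,1)$ |
|---|---|---|---|---|
| Value | $<5.8$ | $\ge6.6$ | $\ge7.8$ | $\ge8$ |

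The rule takes sensor 2, and the next covariance has the same form with $4\alpha+1$ in place of $\alpha$. Sensor 1 is always planned and never used.

In all four systems, Assumption 2 follows by inspecting the eigenvectors of $A$. ∎

### 9.8 Proof of Corollaries 5.1 and 5.2

For Corollary 5.1, let $\mathcal A$ consist of the nonempty sets of at most $k$ sensors, and let $\mathcal A_0$ consist of the singletons. The chosen set contains the best single sensor. Adding sensors can only decrease the covariance and increase the mutual information $\mathcal I_t/2$. Hence (3) or (4) holds with $\theta=1$, and Theorem 4.1 or 4.3 applies.

For Corollary 5.2, known inputs do not affect the error covariances, so $\operatorname{tr}P_t$ is bounded. Moreover,
$$x_{t+1}=(A+DK_c)x_t-DK_c(x_t-\hat x_t)+Bw_t.$$
This is an exponentially stable linear recursion whose input is bounded in $L^2$. ∎
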